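# One inequality for the Mudigonda–Williams time–space lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudigonda and Williams proved that linear-time quantum Merlin–Arthur protocols with classical witnesses cannot be simulated deterministically in time $n^c$ and space $n^{o(1)}$ for $c<(3+\sqrt3)/2$. They derived this from a general theorem that also contains Williams's $2\cos(\pi/7)$ bound for nondeterministic linear time. We give a short proof of both results at full strength, in which one self-referential inequality replaces the two inductions of earlier proofs. We also improve their exponents against randomized machines, from $1.465$ to $1.618$ for MA and from $1.5$ to $1.707$ for QCMA.

## 1. Introduction

Let $\mathsf{TS}[n^c]$ be the class of languages decided by deterministic random-access machines in time $n^{c+o(1)}$ and space $n^{o(1)}$. Let $\mathsf{BPTS}[n^c]$ be its bounded-error analogue, with read-once coins. For $0<\alpha\le1$, let $r(\alpha)$ be the largest real root of
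$$P_\alpha(t)=\alpha^2t^3-\alpha t^2-2\alpha t+1.$$

### Previous results

Fortnow and van Melkebeek proved $\mathsf{NTIME}[n]\not\subseteq\mathsf{TS}[n^c]$ for $c<(1+\sqrt5)/2$; see [FLMV]. Williams [W08], building on his conditional speedup theorem [W06], extended this to $c<r(1)=2\cos(\pi/7)$. He obtained the same cubic, with $\alpha=1/k$, for formulas with $k$ quantifier blocks [W10]. Van Melkebeek [vM] surveys the area.

Mudigonda and Williams [MW] introduced *generic slowdown rules*. Such a rule, with parameters $\alpha$ and $c$, is a family of inclusions, each of which removes the last quantifier from an alternating class. One member of the family is
$$(\exists n)\,\mathsf{TS}[n^{1/\alpha}]\subseteq\mathsf{TS}[n^c].\tag{H}$$
The class on the left allows a witness of length $n^{1+o(1)}$, checked in time $n^{1/\alpha+o(1)}$ and space $n^{o(1)}$. Their three main theorems are:

1. If $\mathcal C\subseteq\mathsf{TS}[n^c]$ implies a generic slowdown rule with parameters $\alpha$ and $c$, and $c<r(\alpha)$, then $\mathcal C\not\subseteq\mathsf{TS}[n^c]$.
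2. $\mathsf{QCMATIME}[n]\not\subseteq\mathsf{TS}[n^c]$ for $c<(3+\sqrt3)/2$.
3. $\mathsf{MATIME}[n]\not\subseteq\mathsf{BPTS}[n^c]$ for $c<1.465\ldots$, and $\mathsf{QCMATIME}[n]\not\subseteq\mathsf{BPTS}[n^c]$ for $c<1.5$. The earlier exponent for MA was $\sqrt2$ [DvM, Die].

To my knowledge, these remain the best known bounds.

### Results proved here

**Theorem A.** Let $0<\alpha\le1$ and $c>0$. If (H) holds, then $\alpha c>1$ and
$$\frac1{\alpha c^2-c}+\frac1{\alpha c^2}\le1.\tag{1}$$
Consequently $c\ge r(\alpha)$.

This gives the first theorem of [MW]. For $c<r(\alpha)$ the generic slowdown rule is false, and so is any inclusion that implies it.

**Theorem B.** $\mathsf{QCMATIME}[n]\not\subseteq\mathsf{TS}[n^c]$ for $c<(3+\sqrt3)/2\approx2.366$.

**Theorem C.**

- (a) $\mathsf{MATIME}[n]\not\subseteq\mathsf{BPTS}[n^c]$ for $c<(1+\sqrt5)/2\approx1.618$.
- (b) $\mathsf{QCMATIME}[n]\not\subseteq\mathsf{BPTS}[n^c]$ for $c<1+1/\sqrt2\approx1.707$.

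As in [MW], Theorems B and C hold even for the subclasses $\exists\cdot\mathsf{BPTIME}[n]$ and $\exists\cdot\mathsf{BQTIME}[n]$, in which Arthur has bounded error on every input–witness pair. Theorem B holds even with perfect completeness.

### What is new

For Theorems A and B, the contribution is the simpler proof. The known proofs that reach $P_\alpha$ have two inductive stages. In [MW], an inner iteration (the "squiggle rule") is run at each level of a class with arbitrarily many quantifiers, using a tuned geometric sequence of parameters. A separate lemma locates the roots of $P_\alpha$, and the final contradiction is imported from [W10].

Here every class has at most one quantifier. We define a function $D$ that measures the best available speedup, and prove one inequality about it (Lemma 2). The value $D(1)$ itself occurs in the hypothesis of that inequality. Using the inequality twice gives the two terms of (1). There is no parameter sequence or root-location lemma, and the only outside result needed for Theorem A is the deterministic time hierarchy theorem. Quantum computation enters through one unconditional inclusion.

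The simulation ideas are old. Guessing checkpoints is due to Nepomnjaščiĭ [Nep] and Kannan [K84]. Speeding up the individual segments is due to Fortnow and van Melkebeek. Speeding up the resulting verifier again is due to Williams, and applying Grover search to checkpoints is from [MW]. Unrolling our argument gives alternation-trading proofs, so it is consistent with the barrier of Buss and Williams [BW].

In Theorem C the exponents themselves are new. Its proof, in Section 5, is not needed for Theorems A and B.

## 2. Conventions

We use the model of [MW]. Machines have random access to their input and witness, and a quantum verifier may make these queries in superposition. Resource bounds are assumed constructible.

We suppress $n^{o(1)}$ factors: "time $n^d$" and "length $n^x$" mean at most $n^{d+o(1)}$ and $n^{x+o(1)}$. *Small space* means space $n^{o(1)}$. For $x,d>0$, define:

- $\mathsf T(d)=\mathsf{TS}[n^d]$.
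- $\mathsf E(x,d)$ is the class of languages with witnesses of length $n^x$ that can be checked deterministically in small space and time $n^d$. Here $n$ is the length of the input without the witness.

Thus (H) says $\mathsf E(1,1/\alpha)\subseteq\mathsf T(c)$.

We use two standard padding facts. Padded strings are never written down, since their bits can be supplied on demand.

**(P1)** Assume (H), and let $z\ge1$. Suppose a property of strings of length $n^z$ has witnesses of length $n^z$, checkable in small space and time $n^{z/\alpha}$. Then it is decidable deterministically in small space and time $n^{cz}$.

This is (H) applied to inputs padded to length $n^z$.

**(P2)** If $\mathsf T(e)\subseteq\mathsf E(1,c)$, then $\mathsf E(x,ex)\subseteq\mathsf E(x,cx)$ for all $x\ge1$.

Indeed, the input–witness pairs accepted by an $\mathsf E(x,ex)$ verifier, padded to length $n^x$, form a language in $\mathsf T(e)$. Acceptance of a pair therefore has a second witness of length $n^x$, checkable in small space and time $n^{cx}$. Concatenate the two witnesses.

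## 3. Proof of Theorem A

Assume (H) throughout this section.

**Lemma 1.** If $\mathsf T(d)\subseteq\mathsf T(e)$, then $d\le e$.

*Proof.* Suppose $\lambda=d/e>1$. Padding gives $\mathsf T(\lambda^{j+1}e)\subseteq\mathsf T(\lambda^je)$ for every $j\ge0$, so $\mathsf T(e)$ contains every class $\mathsf T(a)$. Each language in $\mathsf P$ lies in some $\mathsf E(z,z)$ with $z\ge1$, with the computation tableau as witness. By (P1) it lies in $\mathsf T(cz)$. Hence $\mathsf P\subseteq\mathsf T(e)$, contradicting the deterministic time hierarchy theorem. ∎

Since (H) gives $\mathsf T(1/\alpha)\subseteq\mathsf T(c)$, we have $\alpha c\ge1$. Define
$$b=\alpha c^2,\qquad D(x)=\sup\{d:\mathsf T(d)\subseteq\mathsf E(x,cx)\},\qquad\theta=\frac{D(1)}b.$$
Trivially $\mathsf T(cx)\subseteq\mathsf E(x,cx)$. For $x\ge1$, (P1) with $z=\alpha cx$ gives $\mathsf E(x,cx)\subseteq\mathsf T(bx)$. Together with Lemma 1, these inclusions show
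$$D(x)\ge cx\quad(x>0),\qquad\qquad D(x)\le bx\quad(x\ge1).\tag{2}$$
In particular $0<\theta\le1$.

**Lemma 2.** If $x\ge1$ and $0<y<\theta x$, then
$$D(x)\ge x+D(y).$$

*Proof.* Suppose $\mathsf T(d)\subseteq\mathsf E(y,cy)$. We show that $\mathsf T(x+d)\subseteq\mathsf E(x,cx)$.

*Guess checkpoints.* Let $M$ run in small space and time $n^{x+d}$, and let its halting configurations repeat forever. Cut its run on an input $u$ into $m=\lceil n^x\rceil$ segments of $t=n^{d+o(1)}$ steps each. Call a triple $(u,C,C')$ *bad* unless $M$, on input $u$, goes from configuration $C$ to configuration $C'$ in $t$ steps within its space bound.

Then $M$ accepts $u$ if and only if there is a list $W=(C_0,\dots,C_m)$ such that $C_0$ is initial, $C_m$ is accepting, and no triple $(u,C_{i-1},C_i)$ is bad. The list has length $n^x$.

*Check the list.* Triples have length $O(n)$, and the bad ones form a language in $\mathsf T(d)\subseteq\mathsf E(y,cy)$. So the property "some triple is bad" of the pair $(u,W)$ has witnesses of length $n^y$, checkable in small space and time $n^{cy}$. Such a witness is an index $i$ together with a witness that the $i$th triple is bad. The verifier reads that triple in place.

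Apply (P1) with $z=\max(x,\alpha cy)$. This is allowed because $z\ge x$, $z\ge y$ and $z/\alpha\ge cy$. We obtain a deterministic small-space test for the property, running in time $n^{cz}=n^{\max(cx,by)}$. Negating its answer and checking $C_0$ and $C_m$ gives
$$\mathsf T(x+d)\subseteq\mathsf E(x,ex),\qquad\text{where }e=\max(c,\,by/x).$$

*Speed up the check.* Either $e=c$, or $e=by/x<b\theta=D(1)$. In both cases $\mathsf T(e)\subseteq\mathsf E(1,c)$. By (P2), $\mathsf E(x,ex)\subseteq\mathsf E(x,cx)$. ∎

**Proof of Theorem A.** First take $x=1$ in Lemma 2. By (2), we get $\theta b=D(1)\ge1+cy$ for every $0<y<\theta$. Therefore
$$\theta\,(b-c)\ge1.\tag{3}$$
In particular $b>c$, that is, $\alpha c>1$.

Next let $R=\sup_{x\ge1}D(x)/x$, so that $R\le b$ by (2). For $y\ge1$ and $x>y/\theta$, Lemma 2 gives $R\ge1+D(y)/x$. Let $x$ decrease to $y/\theta$, and take the supremum over $y$. This gives $R\ge1+\theta R$, so
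$$(1-\theta)\,b\ge(1-\theta)R\ge1.\tag{4}$$

By (3) and (4),
$$\frac1{b-c}+\frac1b\le\theta+(1-\theta)=1,$$
which is (1).

Finally, the left side of (1) is strictly decreasing in $c$ on $(1/\alpha,\infty)$. So every $t>c$ satisfies
$$0<1-\frac1{\alpha t^2-t}-\frac1{\alpha t^2}=\frac{P_\alpha(t)}{\alpha t^2(\alpha t-1)}.$$
Thus $P_\alpha$ has no root larger than $c$. ∎

Since $\mathsf E(1,1)\subseteq\mathsf{NTIME}[n^{1+o(1)}]$, the case $\alpha=1$ gives Williams's $2\cos(\pi/7)$ bound.

## 4. Proof of Theorem B

We use Grover search in the following form [Gro, BBHT]. Given quantum oracle access to $f:\{1,\dots,m\}\to\{0,1\}$, one can test whether $f\equiv0$ using $O(\sqrt m)$ queries and $\sqrt m\,\mathrm{polylog}\,m$ other gates. The test never errs when $f\equiv0$, and otherwise errs with probability at most $1/10$.

Suppose $m\le n^{O(1)}$, and $f(i)$ is computable from $i$, the input and the witness in small space and $t$ steps. Each step is performed by a uniform circuit of size $n^{o(1)}$ acting on the configuration, with one query to the input or witness. To implement the oracle reversibly, compute all $t$ configurations in fresh registers, copy the answer, and uncompute [Ben]. This is allowed because Arthur has no space restriction. Hence:

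**(G)** Arthur can test whether $f\equiv0$ in time $\sqrt m\cdot t\cdot n^{o(1)}$.

**Lemma 3.** $\mathsf E(1,3/2)\subseteq\exists\cdot\mathsf{BQTIME}[n^{1+o(1)}]$, with perfect completeness.

*Proof.* Let $V$ be an $\mathsf E(1,3/2)$ verifier. Merlin sends a witness for $V$, together with checkpoints that cut the run of $V$ into $n$ segments of $n^{1/2+o(1)}$ steps. This message has length $n^{1+o(1)}$.

Arthur checks that the first checkpoint is initial and the last is accepting. He then uses (G) to test that no segment is bad, in time $\sqrt n\cdot n^{1/2+o(1)}$. If the message describes an accepting run of $V$, he accepts with certainty. He accepts every other message with probability at most $1/10$. ∎

Now suppose that $\mathsf{QCMATIME}[n]$, or just its subclass $\exists\cdot\mathsf{BQTIME}[n]$ with perfect completeness, is contained in $\mathsf T(c)$. Lemma 3 and padding give (H) with $\alpha=2/3$. Since
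$$9P_{2/3}(t)=(2t+3)(2t^2-6t+3),$$
Theorem A gives $c\ge(3+\sqrt3)/2$. This proves Theorem B. ∎

## 5. Proof of Theorem C

The proof in [MW] spends an extra quantifier on derandomization. We avoid that cost by speeding up only deterministic computations and leaving a short random seed outside the whole simulation. The use of Nisan's generator in this setting follows [DvM].

Write $\mathsf B(d)=\mathsf{BPTS}[n^d]$. Let $\mathsf M(y)$ denote $\exists\cdot\mathsf{BPTIME}[n^{y+o(1)}]$ in part (a) and $\exists\cdot\mathsf{BQTIME}[n^{y+o(1)}]$ in part (b). Assume that the corresponding linear-time class is contained in $\mathsf B(c)$, where without loss of generality $c>1$. By padding,
$$\mathsf M(y)\subseteq\mathsf B(cy)\qquad(y\ge1).\tag{5}$$
As in (P1), this also applies to properties of strings of length $n^y$.

We use three classical results.

- **Nisan [Nis].** The coins of a machine with time $t$ and space $s\ge\log t$ can be generated from a seed of length $O(s\log t)$, changing its acceptance probability by at most $1/20$. Each coin is computable from the seed and its index in time $\mathrm{poly}(s)$.
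- **Adleman's argument [Adl].** For each $e$ there is a $k$ such that every language in $\mathsf B(e)$ has circuits of size $O(n^k)$.
- **Kannan [K82].** For each $k$, some language in the polynomial hierarchy has no circuits of size $O(n^k)$.

**Lemma 4.** If $d,e\ge1$ and $\mathsf T(d)\subseteq\mathsf B(e)$, then $d\le e$.

*Proof.* Take a $\mathsf B(d)$ machine and supply its coins from Nisan's generator. The seed has length $n^{o(1)}$, and the accepted input–seed pairs form a language in $\mathsf T(d)\subseteq\mathsf B(e)$. Choose and store a random seed, then run the $\mathsf B(e)$ algorithm for this language with error $1/20$. The total error is at most $1/3+1/20+1/20<1/2$, and repetition reduces it. Thus $\mathsf B(d)\subseteq\mathsf B(e)$.

If $d>e$, padding as in Lemma 1 gives $\bigcup_a\mathsf B(a)=\mathsf B(e)$. This union is closed under complement. By (5), it contains $\mathsf P$ and is closed under polynomially bounded existential quantification. So $\mathsf B(e)$ contains the polynomial hierarchy, contradicting the results of Adleman and Kannan. ∎

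Both parts use the list-checking step from Lemma 2. Suppose $\mathsf T(d)\subseteq\mathsf M(y)$ with $y\ge1$, and consider a claimed list of checkpoints for $n^y$ segments of $n^d$ steps of a deterministic small-space machine. The property "some segment is bad" has an $\mathsf M(y)$ protocol, in which Merlin names a segment and proves that it is bad. By (5):

**(L)** Such a list can be checked with bounded error in small space and time $n^{cy}$.

**Part (a).** Merlin sends a list for $n^y$ segments, and Arthur checks its endpoints and runs (L). Thus
$$\mathsf T(d)\subseteq\mathsf M(y)\quad\Longrightarrow\quad\mathsf T(d+y)\subseteq\mathsf M(cy).$$
This is the Fortnow–van Melkebeek recurrence. Starting from $\mathsf T(1)\subseteq\mathsf M(1)$, it gives
$$\mathsf T\Big(1+\sum_{i=0}^{j-1}c^i\Big)\subseteq\mathsf M(c^j)\subseteq\mathsf B(c^{j+1}).$$
Apply Lemma 4, divide by $c^j$, and let $j\to\infty$. We get $1/(c-1)\le c$, so $c\ge(1+\sqrt5)/2$. ∎

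**Part (b).** Put $\rho=2c-1$. Merlin sends a list for $n^{\rho y}$ segments, which Arthur views as $g=n^{(2c-2)y}$ groups of $n^y$ segments. Arthur checks the endpoints and reduces the error of (L) to $1/(100g)$ by $O(\log n)$ repetitions.

He then tosses the coins for this test once. With probability at least $0.99$, these coins give the correct answer on every group. With the coins fixed, the test is deterministic and (G) applies, each coin being one extra input wire to the circuit for its step. So Arthur checks all the groups, with bounded error on every message, in time $\sqrt g\cdot n^{cy}=n^{\rho y}$. Thus
$$\mathsf T(d)\subseteq\mathsf M(y)\quad\Longrightarrow\quad\mathsf T(d+\rho y)\subseteq\mathsf M(\rho y).$$
Starting again from $\mathsf T(1)\subseteq\mathsf M(1)$, we get
$$\mathsf T(1+\rho+\dots+\rho^j)\subseteq\mathsf M(\rho^j)\subseteq\mathsf B(c\rho^j).$$
Apply Lemma 4, divide by $\rho^j$, and let $j\to\infty$. We get $\rho/(\rho-1)\le c$, that is, $2c^2-4c+1\ge0$. Since $c>1$, it follows that $c\ge1+1/\sqrt2$. ∎
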